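\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bU}{\overline{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lead}{\mathrm{top}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[The multispecies $t$-PushTASEP: Path symmetry]
{The inhomogeneous multispecies $t$-PushTASEP: Path symmetry and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inhomogeneous multispecies $t$-PushTASEP on a ring, observed on an interval of sites. For $t=0$, Ayyer and Martin proved that the law of the observed path is symmetric in the rates of the other sites, if the start is stationary or suitably ordered. They asked what happens for $t>0$. We prove the stationary symmetry for every $t\ge0$, and we find all the fixed initial distributions for which the symmetry holds. With at least two vacancies, these are exactly the distributions which are $t$-exchangeable on the unobserved sites; we also settle the case of one vacancy. Necessity is new even at $t=0$. It comes from showing that, with at least two vacancies and generic rates, the law of the path at a single site determines the initial distribution of the whole ring. For $t>0$ the key step is that the generator then has simple spectrum.
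\end{abstract}

\maketitle

\section{Introduction}

The multispecies $t$-PushTASEP is a long-range exclusion process with site-dependent rates. Its stationary distribution on a ring is given by the ASEP polynomials of Cantini--de Gier--Wheeler \cite{CGW} at $q=1$. This was shown by Ayyer--Martin \cite{AM} for $t=0$ and by Ayyer--Martin--Williams \cite{AMW} for general $t$. Aggarwal--Nicoletti--Petrov \cite{ANP} gave a description by vertex models. Since then Ayyer--Kuniba \cite{AK1,AK2} have expressed the generator through commuting transfer matrices and treated sites of larger capacity, and Ben Dali--Williams \cite{BDW} have found a variant for the interpolation polynomials.

Less is known about the evolution in time. Suppose that we watch only the sites $1,\dots,k$. For $t=0$, the law of what we see is unchanged when the rates of the other sites are permuted, provided that the system starts either in stationarity or with the unobserved particles in decreasing order \cite[Theorem 2]{AM}. The proof is a coupling, modelled on the interchangeability of exponential queues \cite{Weber,TW}. For $t>0$ the symmetry was proved for a single time in stationarity \cite[Theorem 1.4]{AMW}. Both papers leave open whether it holds for paths, and out of equilibrium.

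Here we answer this question for all $t\geq0$, with a necessary and sufficient condition on the initial distribution. The stationary statement extends as it stands. The statement about decreasing configurations is false for $t>0$, and the decreasing order has to be replaced by a random one.

Sufficiency comes from an $R$-matrix which intertwines the generators before and after two rates are exchanged. It is the $R$-matrix of the exchange relations in \cite{CGW}, and the intertwining is to be expected from the formula of \cite{AK1}; we give a short direct proof. The use of Yang--Baxter intertwiners to compare whole trajectories is due to Petrov--Saenz \cite{PS}, who treated the $q$-TASEP and related systems on the line. Most of our work goes into necessity. This is an identifiability problem for a function of a Markov chain, in the sense of Blackwell--Koopmans \cite{BK}.

\subsection{Main results}

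Fix $t\ge0$ and write $[r]=1+t+\dots+t^{r-1}$. Fix a content $\lambda=\langle 0^{m_0},1^{m_1},\dots,s^{m_s}\rangle$ with $n$ entries, where $s\ge1$ and all $m_c\ge1$. The state space $\Omega_\lambda$ consists of the rearrangements $\eta=(\eta_1,\dots,\eta_n)$ of $\lambda$. Here $\eta_j$ is the species at site $j$ of the ring, and species $0$ is a vacancy.

The dynamics are those of \cite{AMW}. Site $j$ carries a parameter $x_j>0$ and a bell of rate $a_j=1/x_j$. A bell at a vacant site has no effect. A bell at an occupied site $j$ makes the particle there \emph{active}. The \emph{targets} of an active particle of species $c$ are the $r_c=m_0+\dots+m_{c-1}$ entries smaller than $c$, listed clockwise from its position; site $j$ is not among them. The particle takes the place of the $i$th target with probability $t^{i-1}/[r_c]$, and the displaced particle becomes active. The transition ends when a vacancy is filled, and site $j$ is then left vacant. The chain is irreducible \cite{AM,AMW}, and we write $\pi_x$ for its stationary distribution.

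Fix $1\le k\le n-2$. Let $\PP_{\mu,x}$ be the law of the path $(\eta_1(u),\dots,\eta_k(u))_{u\ge0}$ when $\eta(0)$ has distribution $\mu$. Let $\sigma_i$ exchange the entries $i$ and $i+1$ of a vector. We call $\mu$ \emph{$t$-exchangeable} (on the sites $k+1,\dots,n$) if
\begin{equation}\label{exch}
\mu(\sigma_i\eta)=t\,\mu(\eta)\qquad\text{whenever $k<i<n$ and $\eta_i>\eta_{i+1}$.}
\end{equation}
This is the finite form of the $q$-exchangeability of Gnedin--Olshanski \cite{GO}. It allows any distribution on the first $k$ sites. Given those, the remaining entries are arranged with the Mallows weights $t^{\#\{k<i<j\,:\,\eta_i<\eta_j\}}$. Finally, let $\psi$ be the map which replaces $\eta_j$ by $\max(\eta_j-1,0)$ for every $j>k$. It forgets the difference between species $0$ and $1$ on the unobserved sites.

\begin{thm}\label{thm:main}
Let $t\ge0$.
\begin{enumerate}
\item[(a)] The stationary path law $\PP_{\pi_x,x}$ is a symmetric function of $x_{k+1},\dots,x_n$.
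\item[(b)] Let $m_0\ge2$, and let $\mu$ be a distribution not depending on $x$. Then $\PP_{\mu,x}$ is a symmetric function of $x_{k+1},\dots,x_n$ if and only if $\mu$ is $t$-exchangeable.
\item[(c)] If $m_0=1$, the same holds with the condition that the image $\psi_*\mu$ is $t$-exchangeable.
\end{enumerate}
\end{thm}

Applying (b) to point masses gives the following. It contains the non-stationary part of \cite[Theorem 2]{AM} for $m_0\geq2$, together with its converse.

\begin{cor}
Let $m_0\ge2$ and start from a fixed configuration $\eta$. For $t=0$ the path law is symmetric if and only if $\eta_{k+1}\ge\dots\ge\eta_n$. For $t>0$ it is symmetric if and only if $\eta_{k+1}=\dots=\eta_n$.
\end{cor}

To illustrate, take $\lambda=(1,0,0)$ and $k=1$. Start from $010$ with probability $\theta$ and from $001$ with probability $1-\theta$. The initial rate at which site $1$ is filled is
\[
\frac{\theta\, t\,a_2+(1-\theta)\,a_3}{1+t}.
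\]
This is symmetric exactly when $1-\theta=t\theta$, which is \eqref{exch}. In larger systems such first-order computations see only a small part of $\mu$. Our second result says that the full path sees all of it. We say that a property holds for \emph{generic} $x$ if it holds outside the zero set of some non-zero polynomial, which may depend on $\lambda$ and $t$.

\begin{thm}\label{thm:observe}
Let $t\ge0$ and $m_0\ge2$. For generic $x$, two different initial distributions give different laws to the path of the process at any one given site. The same is true for signed initial measures.
\end{thm}

Neither the hypothesis $m_0\ge2$ nor the word ``generic'' can be dropped; see Lemma \ref{lem:onehole} and Remark \ref{rem:resonant}. For $t>0$ the proof rests on our third result.

\begin{thm}\label{thm:simple}
Let $t>0$ and $m_0\ge2$. For generic $x$, all the eigenvalues of the generator of the $t$-PushTASEP are simple.
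\end{thm}

In Section \ref{sec:traps} we write the dynamics in terms of Hecke operators, for a slightly larger family of systems which is needed in an induction. Section \ref{sec:inter} contains the intertwining and the symmetry statements. We prove Theorem \ref{thm:simple} in Section \ref{sec:spectrum}. In Section \ref{sec:observe} we prove Theorem \ref{thm:observe} and complete the proof of Theorem \ref{thm:main}.

\section{The $t$-PushTASEP with traps}\label{sec:traps}

Measures are row vectors, so products of matrices are read from left to right.

Let $\kappa$ be a sub-multiset of $\lambda$ which contains all $m_0$ zeros, and let $p$ be its size. Write $f_c(\kappa)$ for the number of entries of $\lambda\setminus\kappa$ which are at most $c$. The \emph{$\kappa$-system} is the $t$-PushTASEP with content $\kappa$ on a ring of $p$ sites, with one change. An active particle of species $c$ has $f_c(\kappa)$ extra targets, called \emph{traps}, which lie between the last site and the first. If it chooses a trap, the process is killed. Its total number of targets, which replaces $r_c$ in the jump probabilities, is
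\[
r_c(\kappa)=\#\{\text{entries of $\kappa$ less than $c$}\}+f_c(\kappa).
\]
We set $r_0(\kappa)=0$. If $c>0$ occurs in $\kappa$, then
\begin{equation}\label{ranks}
m_0+\dots+m_{c-1}\le r_c(\kappa)<m_0+\dots+m_c .
\end{equation}
In particular, the number $r_c(\kappa)$ determines $c$.

Let $K_j$ be the substochastic matrix on $\Omega_\kappa$ which describes one bell at site $j$. Its entries are rational functions of $t$ with no poles in $[0,\infty)$. It is a projection, and its rank is the number of configurations with $\eta_j=0$. Put
\[
M_\kappa(a)=\sum_{j=1}^p a_jK_j .
\]
The $\lambda$-system has no traps. It is the original process, with generator $L(a)=M_\lambda(a)-\sum_ja_j$.

For $1\le i<p$, let $U_i$ act on the entries $(c,d)$ in positions $i,i+1$ by
\[
(c,d)\mapsto
\begin{cases}
t\,(d,c)+(1-t)\,(c,d), & c>d,\\
(d,c), & c\le d,
\end{cases}
\]
and set $\bU_i=U_i-(1-t)$. These matrices give the standard action of the Hecke algebra on words:
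\[
U_i\bU_i=t,\qquad U_iU_{i+1}U_i=U_{i+1}U_iU_{i+1},\qquad U_iU_j=U_jU_i\quad(|i-j|>1).
\]
Let $\rho$ be the weighted rotation $\eta\mapsto t^{f_{\eta_p}(\kappa)}(\eta_p,\eta_1,\dots,\eta_{p-1})$. Then $U_i\rho=\rho U_{i+1}$ for $i\le p-2$, and $U_{p-1}\rho^2=\rho^2U_1$. Define the \emph{lap matrices}
\[
Y_j=U_jU_{j+1}\cdots U_{p-1}\,\rho\,U_1\cdots U_{j-1}.
\]

\begin{lem}\label{lem:lap}
For $0<t<1$ the matrix $Y_j$ is diagonalisable, and $K_j$ is its spectral projection for the eigenvalue $1$. For all $t\ge0$,
\begin{equation}\label{KU}
K_iU_i=U_iK_{i+1},\qquad K_{i+1}\bU_i=\bU_iK_i,\qquad K_jU_i=U_iK_j\quad(j\ne i,i+1).
\end{equation}
\end{lem}

\begin{proof}
Let $0<t<1$. The matrix $Y_j$ carries the content of site $j$ once round the ring and puts what is then being carried back at $j$. At each smaller entry on the way, the carried particle is exchanged for that entry with probability $1-t$. At each of its traps it is killed with probability $1-t$. The carried species can only decrease, so $Y_j$ is block triangular with respect to $\eta_j$. The diagonal block for $\eta_j=c$ is the scalar $t^{r_c(\kappa)}$. These scalars are distinct, so $Y_j$ is diagonalisable.

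If the laps are repeated, a carried particle of species $c>0$ stops at its $i$th target with probability $(1-t)t^{i-1}/(1-t^{r})=t^{i-1}/[r]$, where $r=r_c(\kappa)$. Once a vacancy is being carried, nothing more changes. Hence $K_j=\lim_{m\to\infty}Y_j^m$, which is the stated projection.

By definition $Y_iU_i=U_iY_{i+1}$. The braid relations give
\begin{equation}\label{braid}
(U_l\cdots U_m)\,U_i=U_{i+1}\,(U_l\cdots U_m)\qquad(l\le i<m).
\end{equation}
Together with $U_i\rho=\rho U_{i+1}$, this shows that $Y_j$ commutes with $U_i$ for $j\ne i,i+1$. Taking powers and limits gives the first and third relations in \eqref{KU}. The second follows on multiplying the first by $\bU_i$ on both sides and dividing by $t$. All three are identities of rational functions, so they hold for all $t\ge0$.
\end{proof}

\section{Interchangeability of rates}\label{sec:inter}

Define
\begin{equation}\label{R}
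R_i(a)=a_iU_i-a_{i+1}\bU_i=(a_i-ta_{i+1})+(a_i-a_{i+1})(U_i-1).
\end{equation}
The eigenvalues of $U_i$ lie in $\{1,-t\}$. So $R_i(a)$ is invertible when $a_i\ne ta_{i+1}$ and $a_{i+1}\ne ta_i$. Also $R_i(a)\one=(a_i-ta_{i+1})\one$, where $\one$ is the column vector of ones.

\begin{prop}\label{prop:inter}
For $1\le i<p$ we have $M_\kappa(a)R_i(a)=R_i(a)M_\kappa(\sigma_ia)$.
\end{prop}

\begin{proof}
The terms $a_jK_j$ with $j\ne i,i+1$ commute with $R_i(a)$. Write $K,K',U$ for $K_i,K_{i+1},U_i$. It remains to check that
\[
(a_iK+a_{i+1}K')(a_iU-a_{i+1}\bU)=(a_iU-a_{i+1}\bU)(a_{i+1}K+a_iK').
\]
The coefficients of $a_i^2$ and of $a_{i+1}^2$ agree by \eqref{KU}. For the coefficient of $a_ia_{i+1}$, we have
\begin{align*}
K'U-K\bU&=K'\bU-KU+(1-t)(K+K')\\
&=\bU K-UK'+(1-t)(K+K')=UK-\bU K'. \qedhere
\end{align*}
\end{proof}

Now take $\kappa=\lambda$, and extend $\PP_{\nu,x}$ linearly to signed measures $\nu$. Let $\Pi_\alpha$ be the diagonal projection onto the configurations with $(\eta_1,\dots,\eta_k)=\alpha$. The finite-dimensional distributions of $\PP_{\nu,x}$ are
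\begin{equation}\label{fdd}
\nu\,\Pi_{\alpha_0}e^{u_1L(a)}\Pi_{\alpha_1}\cdots e^{u_mL(a)}\Pi_{\alpha_m}\one .
\end{equation}
They are continuous in $x$. The next result describes the effect of exchanging two rates, for an arbitrary start.

\begin{prop}\label{prop:swap}
For $k<i<n$ and every signed measure $\nu$,
\begin{equation}\label{swap}
\PP_{\nu R_i(a),\,\sigma_ix}=(a_i-ta_{i+1})\,\PP_{\nu,x}.
\end{equation}
Consequently, $\PP_{\nu,x}=\PP_{\nu,\sigma_ix}$ for all $x$ if and only if $\PP_{\nu U_i-\nu,\,x}=0$ for all $x$.
\end{prop}

\begin{proof}
The matrix $R_i(a)$ commutes with every $\Pi_\alpha$, and $R_i(a)e^{uL(\sigma_ia)}=e^{uL(a)}R_i(a)$ by Proposition \ref{prop:inter}. Write down \eqref{fdd} for the left side of \eqref{swap}, and move $R_i(a)$ to the right until it acts on $\one$. This proves \eqref{swap}. By \eqref{R} we can rewrite it as
\begin{equation}\label{defect}
(a_i-ta_{i+1})\bigl(\PP_{\nu,x}-\PP_{\nu,\sigma_ix}\bigr)=(a_i-a_{i+1})\,\PP_{\nu U_i-\nu,\,\sigma_ix}.
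\end{equation}
The last assertion follows by continuity in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), and of sufficiency in (b)]
Let $k<i<n$ and $a_i\ne ta_{i+1}$. The signed measure $\pi_xR_i(a)/(a_i-ta_{i+1})$ has total mass $1$, and it is annihilated by $L(\sigma_ia)$ by Proposition \ref{prop:inter}. By irreducibility it equals $\pi_{\sigma_ix}$. So \eqref{swap} gives $\PP_{\pi_x,x}=\PP_{\pi_{\sigma_ix},\sigma_ix}$. By continuity this holds for all $x$, which proves (a).

If $\eta_i>\eta_{i+1}$, then
\[
(\mu U_i)(\sigma_i\eta)=t\mu(\eta),\qquad (\mu U_i)(\eta)=(1-t)\mu(\eta)+\mu(\sigma_i\eta).
\]
So \eqref{exch} says exactly that $\mu U_i=\mu$ for $k<i<n$. Proposition \ref{prop:swap} now gives sufficiency in (b).
\end{proof}

\begin{rem}\label{rem:resonant}
Let $t\ne0,1$ and $a_i=ta_{i+1}$. Then \eqref{defect} shows that $\nu$ and $\nu U_i$ give the same observed law at the parameters $\sigma_ix$. So Theorem \ref{thm:observe} does have exceptional parameters.
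\end{rem}

\section{Spectrum of the generator}\label{sec:spectrum}

Throughout this section $m_0\ge2$. Let
\[
\chi_\kappa(z;a)=\det\bigl(z-M_\kappa(a)\bigr).
\]
This polynomial is homogeneous in $(z,a)$ and monic in $z$. By Proposition \ref{prop:inter} it is symmetric in $a_1,\dots,a_p$. We will study it by making the bell at site $1$ very fast.

For a polynomial $P$, write $P^{\lead}$ for its leading coefficient in $a_1$. Write $a'=(a_2,\dots,a_p)$, and let $\kappa-c$ be $\kappa$ with one entry $c$ removed. Set
\[
g_r=1-\frac{t^{r-1}}{[r]^2}.
\]
For $t=0$ we have $g_r=1$ for $r\ge2$. For $t=e^{2\beta}>0$, we have $t^{-(r-1)/2}[r]=\sinh(r\beta)/\sinh\beta$, read as $r$ when $\beta=0$. Hence
\begin{equation}\label{gmono}
0=g_1<g_2<g_3<\cdots\qquad(t>0).
\end{equation}

\begin{lem}\label{lem:fast}
For all $t\ge0$, the degree of $\chi_\kappa$ in $a_1$ is $\rank K_1$. If $p>m_0$, then
\[
\chi_\kappa^{\lead}=\pm\prod_c\chi_{\kappa-c}\bigl(z;\,g_{r_c(\kappa)}\,a'\bigr),
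\]
where $c$ runs over the distinct positive entries of $\kappa$.
\end{lem}

\begin{proof}
Take a basis adapted to the projection $K_1$. We see that $\chi_\kappa$ has degree $\rank K_1$ in $a_1$, and that $\chi^{\lead}_\kappa=(-1)^{\rank K_1}\det(z-C)$. Here $C$ is the compression of $\sum_{j\ge2}a_jK_j$ to the kernel of $K_1$. The formula to be proved is rational in $t$, so we may assume $0<t<1$. Write $r_c$ for $r_c(\kappa)$ in this proof.

Let $V_c$ be the eigenspace of $Y_1$ for the eigenvalue $t^{r_c}$. The kernel of $K_1$ is $\bigoplus_{c>0}V_c$. By triangularity, the vectors of $V_c$ are supported on $\{\eta_1\le c\}$, and restriction to $\{\eta_1=c\}$ identifies $V_c$ with $\RR^{\Omega_{\kappa-c}}$. If a matrix commutes with $Y_1$ and never increases $\eta_1$, then it acts on $V_c$ by its diagonal block for $\eta_1=c$. This applies to $U_2,\dots,U_{p-1}$.

We construct one more such matrix. Put $Z=U_2\cdots U_{p-1}\rho$, so that $Y_1=U_1Z$, and let $X=Z\bU_1$. We have
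\[
Z^2=(U_2\cdots U_{p-1})(U_1\cdots U_{p-2})\rho^2 .
\]
This commutes with $U_1$, by \eqref{braid} and $U_{p-1}\rho^2=\rho^2U_1$. Hence $Y_1X=tZ^2=XY_1$.

The matrix $Z$ carries the content of site $2$ round to position $1$. If it arrives with species $d$ and $\eta_1=c$, then $\bU_1$ sends $(d,c)$ to
\[
t\,(c,d)\quad\text{if }d\ge c,\qquad\qquad (c,d)-(1-t)(d,c)\quad\text{if }d<c.
\]
So $X$ never increases $\eta_1$. Its diagonal block for $\eta_1=c$ is a lap from site $2$ round the sites $2,\dots,p$, with one extra trap for each species $d\ge c$. For $c>0$ this is the lap matrix of site $2$ in the $(\kappa-c)$-system on these sites. For $c=0$ it is block triangular, with the distinct scalar diagonal blocks $t$ and $t^{r_d}$, $d>0$. In either case it is diagonalisable. So $Y_1$ and $X$ can be diagonalised together. Let $E_{y,w}$ be the projection onto the joint eigenspace where $Y_1=y$ and $X=w$.

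Next we make the usual rank-two computation with Bernstein's relations \cite{Lusztig}. From the definitions,
\[
U_1X=Y_1U_1-(1-t)Y_1,\qquad XU_1=U_1Y_1-(1-t)Y_1 .
\]
Multiply these by $E_{y,w}$ on the left and by $E_{y',w'}$ on the right. We find that $E_{y,w}U_1E_{y',w'}=0$ unless $(y',w')$ is $(y,w)$ or $(w,y)$, and so the same holds for $\bU_1$. We also find, for $E=E_{y,w}\neq0$, that $y\ne w$ and
\[
EU_1E=\frac{(1-t)y}{y-w}\,E,\qquad E\bU_1E=\frac{(1-t)w}{y-w}\,E .
\]
Now $tK_2=\bU_1K_1U_1$ by \eqref{KU}, and $K_1=\sum_wE_{1,w}$. So for $y,y'\ne1$, the block $E_{y,w}K_2E_{y',w'}$ vanishes unless $y=y'$ and $w=w'=1$. For $E=E_{y,1}$ we get
\[
tEK_2E=E\bU_1E_{1,y}U_1E=E\bU_1U_1E-E\bU_1EU_1E
=\Bigl(t-\frac{(1-t)^2y}{(1-y)^2}\Bigr)E .
\]
When $y=t^r$, the last expression is $tg_rE$.

Thus the compression of $K_2$ preserves each $V_c$ with $c>0$. It acts there as $g_{r_c}$ times the spectral projection of $X$ for the eigenvalue $1$. By Lemma \ref{lem:lap}, that projection is the bell matrix of site $2$ in the $(\kappa-c)$-system. For $j\ge2$ we have $K_{j+1}=U_j^{-1}K_jU_j$ in both systems, and $U_j$ commutes with $Y_1$. So the same description holds for every site $j\ge2$. Therefore $C$ is similar to $\bigoplus_{c>0}g_{r_c}M_{\kappa-c}(a')$.
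\end{proof}

\begin{cor}\label{cor:det}
For all $t\ge0$, the polynomial $\chi_\kappa$ is not divisible by $z$.
\end{cor}

\begin{proof}
For $p=m_0$ we have $\chi_\kappa=z-\sum_ja_j$. Now use Lemma \ref{lem:fast} and induction on $p$. The factors $g_{r_c(\kappa)}$ are non-zero because $r_c(\kappa)\ge m_0\ge2$.
\end{proof}

The induction for Theorem \ref{thm:simple} has to compare different systems of the same size, so we consider them all together. Let $\Xi_p$ be the product of the $\chi_\kappa$ over all $\kappa$ of size $p$. Its divisors in $\RR[z,a]$ are homogeneous, and we normalise them to be monic in $z$.

\begin{lem}\label{lem:divisors}
Let $P$ be a divisor of $\Xi_p$, with total degree $d$ and with degree $e$ in $a_1$. Then
\[
P(z;1,0,\dots,0)=z^{d-e}(z-1)^e .
\]
Moreover, $\Xi_p(z;ga)$ and $\Xi_p(z;g'a)$ are coprime for distinct $g,g'>0$.
\end{lem}

\begin{proof}
Since $K_1$ is a projection, $P(z;1,0,\dots,0)=z^{d-e'}(z-1)^{e'}$ for some $e'$. By homogeneity $P$ contains the monomial $a_1^{e'}z^{d-e'}$, so $e'\le e$. The corresponding inequality holds for $\Xi_p/P$. For $\Xi_p$ itself there is equality, by Lemma \ref{lem:fast}. Hence $e'=e$.

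Let $Q$ be the greatest common divisor of $\Xi_p(z;ga)$ and $\Xi_p(z;g'a)$. It is symmetric in $a$. At $a=(1,0,\dots,0)$ its roots lie in $\{0,g\}\cap\{0,g'\}=\{0\}$. By the first part, applied to $Q(z;a/g)$, it does not involve $a_1$. By symmetry it involves no $a_j$, so it is a power of $z$. Corollary \ref{cor:det} gives $Q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
We show by induction on $p$ that $\Xi_p$ is squarefree. Then $\Xi_n=\chi_\lambda$ has non-zero discriminant, which is the theorem. The case $p=m_0$ is clear.

Let $p>m_0$. Let $P$ be the product of the distinct irreducible factors which are repeated in $\Xi_p$. It is symmetric in $a$. Suppose that its degree $d$ is positive.

By \eqref{ranks}, the pair $(\kappa-c,\,r_c(\kappa))$ determines $c$ and $\kappa$. So by Lemma \ref{lem:fast}, $\Xi_p^{\lead}$ divides
\[
\prod_{r=2}^{n-1}\Xi_{p-1}(z;g_ra').
\]
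Each factor is squarefree by induction. The factors are pairwise coprime by \eqref{gmono} and Lemma \ref{lem:divisors}. Since $(P^{\lead})^2$ divides this product, $P^{\lead}$ is a constant. As $P$ is homogeneous, it has degree $d$ in $a_1$. Then $P(z;1,0,\dots,0)=(z-1)^d$ by Lemma \ref{lem:divisors}. By symmetry, the sum of the $d$ roots of $P$ is $d\sum_ja_j$.

Take all $a_j>0$. Every root of $P$ is an eigenvalue of some $M_\kappa(a)$, which is a non-negative matrix with row sums at most $\sum_ja_j$. So every root has modulus at most $\sum_ja_j$, and hence every root equals $\sum_ja_j$. Thus $\sum_ja_j$ is a multiple root of $\Xi_p$.

For $t>0$, the matrix $M_\kappa(a)$ has the same positive entries as in the system with content $\kappa$ and no traps, so it is irreducible. By the Perron--Frobenius theorem, it has the eigenvalue $\sum_ja_j$ only if there is no killing, and the eigenvalue is then simple. There is no killing only if every entry of $\lambda\setminus\kappa$ exceeds every entry of $\kappa$. At most one $\kappa$ of size $p$ has this property. So $\sum_ja_j$ is not a multiple root of $\Xi_p$, a contradiction.
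\end{proof}

\section{Observing a single site}\label{sec:observe}

From now on $\kappa=\lambda$ and $M=M_\lambda$. Let $\Pi^j_c$ be the diagonal projection onto $\{\eta_j=c\}$. Only the bell at $j$ can empty site $j$, so
\begin{equation}\label{recoverK}
a_jK_j=a_j\Pi_0^j+(1-\Pi_0^j)\,M(a)\,\Pi^j_0 .
\end{equation}

In proving Theorem \ref{thm:observe} we may rotate the ring so that the observed site is $n$. Let $\cA(a)$ be the unital algebra generated by $M(a)$ and the $\Pi_c^n$. It contains $K_n$, by \eqref{recoverK}. Put
\[
\cN(a)=\{\nu:\ \nu B\one=0\text{ for all }B\in\cA(a)\}.
\]
This space is invariant under $\cA(a)$. Suppose that two signed measures give the same law to the path at site $n$. Differentiating the finite-dimensional distributions at $u_1=\dots=u_m=0$ shows that their difference lies in $\cN(a)$. So we must show that $\cN(a)=0$ for generic $a$, when $m_0\ge2$.

\subsection{The case $t>0$}

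We use a matrix which commutes with the generator to move the observation from one site to the next. Setting its spectral parameter equal to the rate of a site is the device used to solve the quantum inverse problem in \cite{KMT}.

\begin{proof}[Proof of Theorem \ref{thm:observe} for $t>0$]
Assume that $M(a)$ has simple spectrum and that $a_i\ne ta_j$ for all $i\ne j$. This holds for generic $a$, by Theorem \ref{thm:simple}. Write $\cA=\cA(a)$. We claim that if $\cA$ contains all the $\Pi^j_c$ for some site $j$, then it contains all the $\Pi_c^{j+1}$. Going round the ring, $\cA$ then contains every diagonal matrix, and so $\cN(a)=0$.

To prove the claim, relabel the sites so that $j=1$. By \eqref{recoverK}, $\cA$ contains $K_1$. It therefore contains $M_v=M(v,a_2,\dots,a_n)$ for every real $v$. Let
\[
T(v)=(vU_1-a_2\bU_1)(vU_2-a_3\bU_2)\cdots(vU_{n-1}-a_n\bU_{n-1})\,\rho .
\]
By Proposition \ref{prop:inter}, the first $n-1$ factors move the rate $v$ from site $1$ to site $n$. The rotation $\rho$ then restores the original rates. So $T(v)$ commutes with $M_v$.

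At $t=1$ the $U_i$ are transpositions, and $T(v)$ is the scalar $\prod_{i\ge2}(v-a_i)$. Hence
\[
H(v)=\frac1{1-t}\Bigl(T(v)-\prod_{i=2}^n(v-ta_i)\Bigr)
\]
is polynomial in $t$ and $v$. It commutes with $M_v$ for every $t>0$, including $t=1$.

The matrix $M_v$ has simple spectrum at $v=a_1$, and so for all but finitely many $v$. For these $v$, the matrix $H(v)$ is a polynomial in $M_v$, and so lies in $\cA$. By continuity $H(v)\in\cA$ for all $v$.

Take $v=a_2$. The first factor of $T(a_2)$ is the scalar $(1-t)a_2$. Thus $H(a_2)/a_2$ differs by a scalar from
\[
G=(a_2U_2-a_3\bU_2)\cdots(a_2U_{n-1}-a_n\bU_{n-1})\,\rho ,
\]
and $G\in\cA$. Our assumption on $a$ makes $G$ invertible, so $G^{-1}\in\cA$. The factors before $\rho$ do not involve site $1$. Therefore $\Pi^2_c=G^{-1}\Pi^1_cG\in\cA$.
\end{proof}

\subsection{The case $t=0$}

Here the numbers $g_r$ with $r\geq2$ coincide, and the proof of Theorem \ref{thm:simple} does not apply. We use instead the fact that a transition always ends at the first vacancy clockwise from the bell.

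We treat $a_1,\dots,a_n$ as indeterminates and work over the field $\RR(a)$. It is enough to prove $\cN(a)=0$ over this field. Indeed, some of the vectors $B\one$, with $B$ a word in the generators, then form a matrix whose determinant is a non-zero polynomial in $a$.

Put $N=n-1$, $\Pi_c=\Pi^n_c$ and $M'(a)=\sum_{j\le N}a_jK_j\in\cA(a)$. The letters $b,b'$ will denote rearrangements of $a$ which fix $a_n$. For $i<N$, the matrix $R_i(b)$ is invertible and commutes with $K_n$ and the $\Pi_c$. Proposition \ref{prop:inter} therefore gives
\begin{equation}\label{transport}
M'(b)R_i(b)=R_i(b)M'(\sigma_ib),\qquad \cN(b)R_i(b)=\cN(\sigma_ib).
\end{equation}

\begin{lem}\label{lem:block0}
Let $t=0$ and $m_0\ge2$. Then $\cN(b)\Pi_0=0$ for every $b$.
\end{lem}

\begin{proof}
Let $h=m_0-1\ge1$. A configuration with $\eta_n=0$ is described by the set $S\subset\{1,\dots,N\}$ of its other $h$ vacancies, and by the word formed by its non-zero entries. For a signed measure $\xi$ on such words, let $\xi^S$ be the corresponding measure with vacancy set $S$. Every measure on $\{\eta_n=0\}$ is a sum of such \emph{$S$-components}. Call $\sum_{j\in S}j$ the \emph{height} of $S$. The unique lowest set is $S_0=\{1,\dots,h\}$.

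Consider $D(b)=\Pi_0M'(b)\Pi_0$ on the measures on $\{\eta_n=0\}$. A bell at $j\in S$ does nothing. A bell at $j\notin S$ either fills site $n$ or lowers the height. So $D(b)$ is block triangular, with the distinct scalar diagonal blocks $b_S=\sum_{j\in S}b_j$. It is therefore diagonalisable, and its spectral projections $E_S$ belong to $\cA(b)$. An eigenvector for $b_S$ consists of an $S$-component and components of smaller height. If $\nu$ has no component higher than $S$, then $\nu E_S$ and $\nu$ have the same $S$-component.

\emph{Step 1. Suppose that $\nu\in\cN(b)\Pi_0$ has $S$-component $\xi^S$ and no higher component. Then $\xi^{S_0}\in\cN(b')$ for some $b'$.}

We use induction on the height of $S$. There is nothing to prove if $S=S_0$. Otherwise replace $\nu$ by $\nu E_S$, and choose $i\geq1$ with $i\notin S$ and $i+1\in S$. Let $S'$ be $S$ with $i+1$ replaced by $i$, and let $b'=\sigma_ib$. By \eqref{transport}, $\nu'=\nu R_i(b')^{-1}$ lies in $\cN(b')$, and it satisfies $\nu'D(b')=b_S\nu'=b'_{S'}\nu'$. So it consists of an $S'$-component $\zeta^{S'}$ and lower components. For $c>0$, the matrix $R_i(b')$ sends
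\[
(0,c)\mapsto(b_i'-b'_{i+1})(c,0)+b'_{i+1}(0,c).
\]
Comparing the $S$-components in $\nu=\nu'R_i(b')$ gives $\xi=(b'_i-b'_{i+1})\zeta$. The induction hypothesis now applies to a multiple of $\nu'$.

\emph{Step 2. For $d>0$, let $\theta_d$ be the linear map which discards the words not ending in $d$, and moves the last letter of the others to the front. If $\xi^{S_0}\in\cN(b)$, then $(\theta_d\xi)^{S_0}\in\cN(b')$ for some $b'$.}

Consider $\xi^{S_0}M'(b)\Pi_dK_n\in\cN(b)$. It records a bell at some $j>h$ which brings a particle of species $d$ to site $n$, followed by a bell at $n$ which moves that particle to site $1$. The resulting vacancy set is $\{2,\dots,h\}\cup\{j\}$. The highest of these sets, say $S$, comes from $j=N$. Its component is $b_N(\theta_d\xi)^S$. Now apply Step 1.

To finish, suppose that $\cN(b)\Pi_0\ne0$. Step 1 gives $\xi\ne0$ with $\xi^{S_0}\in\cN(b')$ for some $b'$. Choose a word $w=w_1\cdots w_l$ with $\xi(w)\ne0$. Apply Step 2 with $d=w_l,w_{l-1},\dots,w_1$ in turn. This discards every word except $w$. So some space $\cN(b')$ contains a non-zero multiple of a point mass. This is impossible, because the elements of $\cN(b')$ have total mass zero.
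\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:observe} for $t=0$]
Let $\nu\in\cN(b)$. By Lemma \ref{lem:block0}, $\nu$ is supported on $\{\eta_n>0\}$. The lemma also shows that $K_n=K_n\Pi_0$ annihilates $\cN(b)$. In particular $\nu M'(b)K_n=0$.

The entries of $\nu$ are rational functions. Let $\deg\nu$ be their largest degree in $b_1$, and let $\bar\nu$ be the corresponding vector of leading coefficients. Then $\bar\nu K_1K_n=0$. Now $\bar\nu K_1$ is supported on $\{\eta_1=0,\ \eta_n>0\}$. On this set $K_n$ just exchanges the entries $1$ and $n$, so it is injective there. Hence $\bar\nu K_1=0$, which means that $\deg(\nu M'(b))\le\deg\nu$. Iterating, the degree of $\nu M'(b)^m$ in $b_1$ is bounded as $m\to\infty$.

Now let $\nu\in\cN(a)$ have polynomial entries, and let $j\le N$. Choose $b$ with $b_1=a_j$. By \eqref{transport} there is an invertible matrix $R$ with
\[
\nu R\in\cN(b),\qquad \nu M'(a)^m=\nu R\,M'(b)^mR^{-1}.
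\]
So the polynomial vectors $\nu M'(a)^m$ have bounded degree in each of $a_1,\dots,a_N$. But each of their monomials has total degree at least $m$ in these variables. They therefore vanish for large $m$. Since $K_n$ annihilates $\cN(a)$, we get $\nu M(a)^m=0$. By Corollary \ref{cor:det} the matrix $M(a)$ is invertible, so $\nu=0$.
\end{proof}

\subsection{The symmetric initial distributions}

We return to the observation of the sites $1,\dots,k$. It remains to find out what can be seen when there is only one vacancy.

\begin{lem}\label{lem:onehole}
Let $m_0=1$, and let $\nu$ be a signed measure. Then $\PP_{\nu,x}=0$ for all $x$ if and only if $\psi_*\nu=0$.
\end{lem}

\begin{proof}
Let $\phi$ apply the map $c\mapsto\max(c-1,0)$ at every site. The map $\phi_*$ commutes with the $U_i$ and with $\rho$. By Lemma \ref{lem:lap} it commutes with the $K_j$, first for $0<t<1$ and then for all $t$. So $\phi(\eta(u))$ is a $t$-PushTASEP with $1+m_1\ge2$ vacancies; this is the recolouring property of \cite{AMW}. Note that $\psi_*\nu=0$ if and only if $\phi_*(\nu\Pi_\alpha)=0$ for every $\alpha$.

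Suppose that this holds. Then $\phi_*(\nu\Pi_\alpha K_j)=0$. The measure $\nu\Pi_\alpha K_j$ is supported on the configurations whose only vacancy is at $j$, and $\phi$ is injective on these. So $\nu\Pi_\alpha K_j=0$ for all $j$. Thus $\nu\Pi_\alpha e^{uL(a)}$ is a scalar multiple of $\nu\Pi_\alpha$, which has total mass zero. All the expressions \eqref{fdd} therefore vanish.

Conversely, suppose that $\PP_{\nu,x}=0$ for all $x$. For each $\alpha$, start the recoloured process from $\phi_*(\nu\Pi_\alpha)$. The law of its path at site $1$ is the zero measure. Hence $\phi_*(\nu\Pi_\alpha)=0$, by Theorem \ref{thm:observe} if $s\ge2$. If $s=1$, the recoloured process has only one state and the conclusion is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
By Proposition \ref{prop:swap}, the law $\PP_{\mu,x}$ is symmetric if and only if $\PP_{\mu U_i-\mu,\,x}=0$ for all $x$ and all $k<i<n$. If $m_0\ge2$, Theorem \ref{thm:observe} shows that this is equivalent to $\mu U_i=\mu$ for these $i$, which is \eqref{exch}. If $m_0=1$, note that $\psi_*$ commutes with $U_i$ for $k<i<n$. Lemma \ref{lem:onehole} then shows that the condition is $(\psi_*\mu)U_i=\psi_*\mu$ for these $i$.
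\end{proof}

\begin{rem}
The proof treats one pair of neighbouring sites at a time. So Theorem \ref{thm:main} holds for any non-empty set of observed sites, with the rates permuted within each unobserved arc, and with \eqref{exch} imposed within each arc.

For $m_0\ge2$, one generic parameter vector already decides the matter. By \eqref{defect} and Theorem \ref{thm:observe}, the equality $\PP_{\mu,x}=\PP_{\mu,\sigma_ix}$ at a single generic $x$ forces $\mu U_i=\mu$. For such $x$ and arbitrary $\mu$, the only signed measure $\mu'$ with $\PP_{\mu',\sigma_ix}=\PP_{\mu,x}$ is
\[
\mu'=\mu+\frac{x_{i+1}-x_i}{x_{i+1}-tx_i}\,(\mu U_i-\mu).
\]
We have not determined the exact set of exceptional parameters in Theorem \ref{thm:observe}, nor whether Theorem \ref{thm:simple} remains true at $t=0$.
\end{rem}

\end{document}
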